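\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\pst}{\mbox{\raisebox{-0.01cm}{\scriptsize $\wedge$}\hspace{-4pt}\raisebox{0.16cm}{\tiny $\mid$}\hspace{2pt}}}
\newcommand{\st}{\mbox{\raisebox{-0.05cm}{$\circ$}\hspace{-0.13cm}\raisebox{0.16cm}{\tiny $\mid$}\hspace{2pt}}}
\newcommand{\bst}{\st^{\aleph_0}}
\newcommand{\rec}{{!}}
\newcommand{\cor}{{?}}
\newcommand{\seq}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.} }{\ $\Box$\vspace{.1in}}

\begin{document}

\title{Uniform versus multiform validity in computability logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines when a principle of computability logic that is solvable under each interpretation has one solution good for all interpretations. Over arbitrary static games, the two properties coincide for every sentence of the full first-order language without elementary letters or identity. At the propositional level, games whose legal positions form a co-r.e.\ set are enough for this. Over games whose legal positions form a decidable or r.e.\ set, the two properties differ. They do so already in the language of propositional linear logic, whichever of the parallel, countable branching and uncountable branching recurrences serves as the exponential.
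\end{abstract}

\noindent{\em MSC}: primary: 03B47; secondary: 03B70; 03D28; 68Q10.

\medskip
\noindent{\em Keywords}: Computability logic; Game semantics; Uniform validity; Recurrence operators

\tableofcontents

\section{Introduction}

Formulas of {\em computability logic} (CoL) stand for games, and a game counts as true when a machine can win it. This gives rise to two concepts of validity. A sentence $F$ is {\bf multiformly valid} iff, for every interpretation $^*$, some machine wins $F^*$. It is {\bf uniformly valid} iff one and the same machine wins $F^*$ for every $^*$. The first concept says that problems of the form $F$ can always be solved; the second says that we know how to solve them. That the two are equivalent was conjectured in the paper that founded the subject \cite[Conjecture 26.2]{Jap03}.

The early literature allowed a letter to be interpreted as a game depending on hidden variables. In that setting the conjecture yields to a diagonal argument, in which a hidden variable names the machine to be defeated (see, for instance, \cite[Section 9.6]{Propint}). The current definitions \cite{Survey,Fund}, which we follow, do not allow hidden variables, and to our knowledge no general answer has been published for them. The closest result is that of Mezhirov and Vereshchagin \cite{MV}. They proved the equivalence for Blass's semantics \cite{Bla92}, where strategies need not be algorithmic.

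The question matters most in the presence of {\em parallel recurrence} $\pst$, {\em countable branching recurrence} $\bst$ and {\em uncountable branching recurrence} $\st$, because completeness theorems are scarce there. Japaridze \cite{Japsep} showed that these three operators have different logics, and later axiomatized the basic logic of $\st$ \cite{Tam}. Xu and Liu \cite{XL12,XL13} showed that this logic is properly contained in the other two. The paper \cite{Japsep} sets multiform validity aside, observing that it typically agrees with uniform validity.

We give an answer for the whole language. It turns out to depend on how hard it is to recognize legal moves. By the {\bf rules} of a game we mean the set of its legal positions. A game is {\bf free} iff all positions are legal in it. We apply such terms to an interpretation when they apply to the games that it assigns to letters. A {\bf propositional} formula is a quantifier-free one whose letters are all nullary and general.

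\begin{theorem}\label{A}
Let $F$ be a sentence of the full language of CoL containing neither elementary letters nor identity.
\begin{description}
\item[(a)] $F$ is multiformly valid if and only if it is uniformly valid.
\item[(b)] If $F$ is propositional and not uniformly valid, then $F^*$ is incomputable for some interpretation $^*$ with co-r.e.\ rules.
\end{description}
\end{theorem}

Elementary letters have to be excluded because of $p\sqcup\neg p$. Theorem \ref{base} below, which covers all sentences, shows that they and identity are the only sources of nonuniformity.

The games that one meets in practice have decidable rules. This is so for everything built from predicates by the operators of CoL, and for the counterexamples of \cite{Japsep}. Over such games the answer is the opposite one.

\begin{theorem}\label{B}
Let $\rec$ be any one of $\pst,\bst,\st$, and let $\cor$ be its dual. There is a propositional $(\neg,\wedge,\vee,\sqcap,\sqcup,\rec,\cor)$-formula that is computable under every interpretation with r.e.\ rules, although no machine wins it under all free interpretations.
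\end{theorem}

For each of the three recurrences, the resulting picture is that of Figure 1. Uniform validity itself is the same in all four columns, by Lemma \ref{simple}.

\begin{center}
\begin{tabular}{lcccc}
rules of the admitted games & decidable & r.e. & co-r.e. & arbitrary\\[5pt]
the two validities & {\em differ} & {\em differ} & {\em coincide} & {\em coincide}
\end{tabular}

\medskip{\bf Figure 1}
\end{center}

For $\st$, the separating formula is
\begin{equation}\label{E}
E\ =\ \cor Q\ \sqcup\ \cor\neg Q .
\end{equation}
This is the easy case. The formula is a game counterpart of the weak law of excluded middle, whose validity in the Medvedev lattice is well known. For $\pst$ and $\bst$, no example of this kind can work, because of the following effective relative of the Mezhirov--Vereshchagin theorem.

\begin{theorem}\label{C}
Suppose a propositional formula without uncountable branching (co)recurrence is computable under every free interpretation. Then, for all but countably many oracles $X$, a single $X$-computable strategy wins it under all free interpretations.
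\end{theorem}

So a separating formula must be uniformly solvable from almost every oracle, yet not without an oracle. We construct a formula $G$ that is uniformly solvable from {\em exactly} the incomputable oracles. This is the phenomenon that Slaman \cite{Sla} and Wehner \cite{Weh} discovered for countable structures. The separating formula is then $E\vee G$. A machine that has chosen the right disjunct of $E$ can lose $E$ only if the environment behaves incomputably there. In that event, the machine uses the environment's behavior as an oracle and wins $G$.

Two further debts should be recorded. The method of Section \ref{s7}, which reads a matching of subgames off a play against an environment that keeps making fresh moves, is taken from \cite[Section 6]{Japsep}. Writing the instructions of a counter machine as reusable implications is familiar from linear logic \cite{LMSS}.

The reader is assumed to know the operators and the basic concepts of CoL, as presented in \cite{Japfin} or \cite{Fund}, and elementary recursion theory.

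\section{Games, strategies and interpretations: a short reminder}\label{s2}

Moves are strings over a fixed finite alphabet. We use $\wp$ for a player and $\neg\wp$ for its adversary. A run is {\bf $\wp$-illegal} iff it has an illegal move and the first such move is made by $\wp$; it is then lost by $\wp$. All other runs are {\bf $\wp$-legal}. A run $\Omega$ is a {\bf $\wp$-delay} of $\Gamma$ iff each player makes the same sequence of moves in both runs, and each move of $\wp$ is preceded by at least as many moves of $\neg\wp$ in $\Omega$ as in $\Gamma$. Equivalently, $\Gamma$ is a $\neg\wp$-delay of $\Omega$. A game is {\bf static} iff, for both $\wp$, passing to a $\wp$-delay preserves being $\wp$-legal and preserves being $\wp$-won.

For positions $\Phi,\Phi'$, we write $\Phi\leq_\wp\Phi'$ iff $\Phi'$ is a $\wp$-delay of $\seq{\Phi,\Psi}$ for some sequence $\Psi$ of moves by $\neg\wp$.

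\begin{lemma}\label{static}
A game is static iff the following two conditions hold for both $\wp$:
\begin{description}
\item[(a)] If $\Phi\leq_\wp\Phi'$, and both $\seq{\Phi,\wp\alpha}$ and $\Phi'$ are legal, then $\seq{\Phi',\wp\alpha}$ is legal.
\item[(b)] A legal $\wp$-delay of a legal $\wp$-won run is $\wp$-won.
\end{description}
\end{lemma}

\begin{proof}
In a static game (b) is immediate. For (a), note that $\seq{\Phi',\wp\alpha}$ is a $\wp$-delay of the $\wp$-legal position $\seq{\Phi,\wp\alpha,\Psi}$. So it is $\wp$-legal, and hence legal.

Now assume (a) and (b), and let $\Omega$ be a $\wp$-delay of a $\wp$-legal run $\Gamma$. Suppose that the shortest illegal initial segment of $\Omega$ is $\seq{\Phi',\wp\alpha}$. Let $\seq{\Phi,\wp\alpha}$ be the initial segment of $\Gamma$ ending in the corresponding move. Since $\Phi\leq_\wp\Phi'$, this segment is illegal by (a). The shortest illegal initial segment of $\Gamma$ is therefore some $\seq{\Theta,\neg\wp\beta}$ within $\Phi$. The corresponding move of $\Omega$ lies within $\Phi'$, so it ends a legal segment $\seq{\Theta',\neg\wp\beta}$. But $\Theta'\leq_{\neg\wp}\Theta$, which contradicts (a). Thus $\wp$-delays preserve $\wp$-legality, for both $\wp$.

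Suppose, in addition, that $\Gamma$ is $\wp$-won. If $\Omega$ is illegal, it is $\neg\wp$-illegal and so $\wp$-won. If $\Omega$ is legal, its $\neg\wp$-delay $\Gamma$ is $\neg\wp$-legal. Then $\Gamma$ is legal, and (b) applies.
\end{proof}

From now on, all games are static. A {\bf play} is an infinite sequence of rounds $0,1,2,\ldots$. In each round the machine makes finitely many moves, possibly none, and then so does the environment. A {\bf strategy} is a total computable function that gives the machine's moves from the record of the earlier rounds. It {\bf wins} a game iff the runs of all of its plays are $\top$-won. We use the following standard facts \cite{Jap03,Japfin,Towards}, all of which relativize to oracles.
\begin{itemize}
\item Strategies and hard-play machines can be effectively converted into each other, with the result winning every game that the original wins. We fix an effective list ${\cal H}_0,{\cal H}_1,\ldots$ of all hard-play machines, seen as strategies that perform one computation step per round.
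\item From strategies $\cal R,H$ one effectively obtains a strategy ${\cal R}\circ{\cal H}$ such that, for all games $A,B$, if $\cal H$ wins $A$ and $\cal R$ wins $A\to B$, then ${\cal R}\circ{\cal H}$ wins $B$.
\item A winning strategy may be started late, with the environment's moves queued for it. This applies in particular to {\bf copycat} between $\neg A$ and $A$, which never makes the first illegal move and wins at least one of the two games.
\end{itemize}

The {\bf full language} is that of \cite{Fund}, with $\bst$ and its dual added. It has negation; the parallel, choice, sequential and toggling connectives and quantifiers; the blind quantifiers; and the parallel, branching, sequential and toggling recurrences with their duals. For $\st$ and $\bst$ we use the definitions of \cite[Section 2]{Japsep}. Thus, in $\st A$ the environment grows a binary tree by splitting {\bf leaves}, a move made at a node belongs to all {\bf threads} (complete branches) through that node, and the machine has to win every thread. In $\bst A$ it only has to win the {\bf essentially finite} threads, those whose names have finitely many $1$s.

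An interpretation consists of a {\bf base} and, for every $n$-ary general letter $P$ and $n$-tuple $\vec a$ of individuals, a game $P^*(\vec a)$. We call these games the {\bf atomic games}. The base comprises the universe and the meanings of the constants, function letters and elementary letters. Blind quantifiers range over individuals, and all other quantifiers over constants. If $F$ has blind quantifiers, only interpretations {\bf admissible} for $F$ are considered. This means that the rules of $P^*(\vec a)$ do not depend on those argument places in which $F$ uses blindly bound variables.

The {\bf size} of a position is the maximum of the number of its moves and their lengths. Two games {\bf agree up to} $N$ iff they have the same legal positions of size at most $N$. A game $B$ {\bf extends} $A$ iff every legal run of $A$ is a legal run of $B$ with the same winner.

\begin{lemma}\label{local}
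Let $^*$ and $^\dagger$ have the same base. If each atomic game of $^\dagger$ extends (respectively, agrees up to $N$ with) the corresponding atomic game of $^*$, then $F^\dagger$ extends (respectively, agrees up to $N$ with) $F^*$.
\end{lemma}

\begin{proof}
Every operation is defined according to the following pattern. From a run $\Gamma$, certain runs of the arguments are extracted by deleting moves, deleting prefixes of moves or reversing labels. Then $\Gamma$ is legal iff it meets a condition not involving the arguments and all extracted runs are legal. The winner of a legal $\Gamma$ is determined by $\Gamma$ and the winners of the extracted runs. Extraction does not increase size. So both claims follow by induction on $F$.
\end{proof}

\begin{lemma}\label{replace}
From a sentence $F$ and strategies $\cal S,S'$ one can effectively construct a strategy $\cal R$ with the following property. Suppose $^*$ and $^\dagger$ have the same base and, for all $P$ and $\vec a$, $\cal S$ wins $P^\dagger(\vec a)\to P^*(\vec a)$ and $\cal S'$ wins $P^*(\vec a)\to P^\dagger(\vec a)$. Then $\cal R$ wins $F^\dagger\to F^*$.
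\end{lemma}

\begin{proof}
For each subformula we construct strategies for both implications, good for all values of its free variables. Elementary atoms need no moves. Negation interchanges the two implications. By duality, it remains to treat the operators of the conjunctive sort.

For a parallel operator, run a separate copy of the strategy given by the induction hypothesis between each pair of corresponding components, starting these copies one after another. For a sequential or toggling operator, do the same, and also repeat in the antecedent each switch that the environment makes in the consequent. If there are infinitely many switches, the consequent is won. Otherwise both sides end in corresponding components.

For a choice operator, wait for the environment's choice in the consequent, repeat it in the antecedent, and continue with the strategy for the chosen component. For the blind quantifier, keep the given strategy unchanged.

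For $\st$ or $\bst$, begin each round by repeating in the antecedent the splits made in the consequent. Then, at each leaf, make the moves that the given strategy prescribes for the record of the play along that leaf. Along each infinite bit string, the result is a play of the given strategy.
\end{proof}

\section{Over arbitrary games, the two validities coincide}\label{s3}

We prove a statement that applies to all sentences.

\begin{theorem}\label{base}
Fix a sentence $F$ of the full language and a base. If $F^*$ is computable for every interpretation $^*$ with this base, then one strategy wins $F^*$ for all such $^*$.
\end{theorem}

The task is to combine countably many counterexamples, one for each machine, into a single interpretation. Let $k_0<k_1<\ldots$ be a finite or infinite sequence of numerals, called {\bf keys}, and let $A_0,A_1,\ldots$ be as many games. Their {\bf merger} is the following game.
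\begin{itemize}
\item A run is legal iff each of its moves has the form $k_i$ or $k_i.\alpha$ and, for each $i$, the moves with the prefix ``$k_i.$'' form a legal run of $A_i$ once this prefix is deleted. We refer to that run as {\bf component} $k_i$. The move $k_i$, available to both players at all times, is said to {\bf call} $k_i$.
\item If there is a greatest key $k_i$ called in a legal run, the winner is the winner of component $k_i$. Otherwise the winner is $\top$.
\end{itemize}
The relations $\leq_\wp$ and ``is a $\wp$-delay of'' pass to components, and a delay does not change the set of called keys. So the merger is static by Lemma \ref{static}. Interpretations with a common base are merged by merging the corresponding atomic games. This preserves admissibility.

Suppose $B$ is a finite merger whose last key is $k$ and whose last game is $A$. Then both $B\to A$ and $A\to B$ are won by calling $k$ and playing copycat between component $k$ and $A$. These two strategies depend on nothing but $k$. Let ${\cal R}_k$ be the strategy that Lemma \ref{replace} produces from them and $F$, and put
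\[{\cal M}_{n,k}={\cal R}_k\circ{\cal H}_n.\]

\begin{lemma}\label{defeat}
Let $k_0<k_1<\ldots$ be keys and $^{*_0},{}^{*_1},\ldots$ be interpretations with a common base. Let $^{\dagger_n}$ be the merger of $^{*_0},\ldots,{}^{*_n}$, and let $^\dagger$ be the merger of all of them. Assume that, for every $n$:
\begin{description}
\item[(i)] ${\cal M}_{n,k_n}$ does not win $F^{*_n}$.
\item[(ii)] If ${\cal H}_n$ can generate a $\top$-illegal position of $F^{\dagger_n}$, then it can generate one whose size is less than the number of digits of $k_{n+1}$.
\end{description}
Then $F^\dagger$ is incomputable.
\end{lemma}

\begin{proof}
Fix $n$. Since ${\cal R}_{k_n}$ wins $F^{\dagger_n}\to F^{*_n}$, assumption (i) implies that ${\cal H}_n$ does not win $F^{\dagger_n}$. There are two cases.

Suppose ${\cal H}_n$ generates a legal run of $F^{\dagger_n}$ that it loses. The atomic games of $^\dagger$ extend those of $^{\dagger_n}$. By Lemma \ref{local}, the same run is lost in $F^\dagger$.

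Otherwise ${\cal H}_n$ generates a $\top$-illegal position. Take one as in (ii), and let $N$ be its size. No move of length at most $N$ can involve a key beyond $k_n$, so the atomic games of $^\dagger$ and $^{\dagger_n}$ agree up to $N$. By Lemma \ref{local}, the position is $\top$-illegal in $F^\dagger$ as well.

In either case ${\cal H}_n$ does not win $F^\dagger$.
\end{proof}

To prove Theorem \ref{base}, assume that no single strategy works for the given base. Let $k_0=1$. Having chosen $k_n$, use the assumption to choose $^{*_n}$ satisfying (i), and then choose $k_{n+1}>k_n$ long enough for (ii). Lemma \ref{defeat} gives an interpretation with the given base under which $F$ is incomputable.

Next we derive Theorem \ref{A}(a). Suppose $F$ has no elementary letters or identity and is not uniformly valid. For each $n$, take an interpretation under which ${\cal H}_n$ does not win $F$. Form the direct product of the bases of these interpretations, with constants and function letters acting coordinatewise. The $n$th projection is surjective and respects the values of terms. Hence, if we pull the $n$th interpretation back along it, $F$ denotes the same game as before. So no strategy wins $F$ under all interpretations over the product base. By Theorem \ref{base}, $F$ is not multiformly valid. The converse is trivial.

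Theorem \ref{base} also settles the case of quantifier-free formulas with nullary letters of both sorts. Such a formula is multiformly valid iff every result of replacing its elementary letters by $\top$ or $\bot$ is uniformly valid.

\section{Co-r.e.\ rules are enough for the coincidence}\label{s4}

In this section $F$ is propositional and not uniformly valid. We are going to make the above construction partly effective. Note that the rules of $F^*$ can be decided, uniformly, from the rules of the atomic games.

A {\bf rulebook} is a finite nonempty set of positions that is closed under initial segments and satisfies condition (a) of Lemma \ref{static}. Being a rulebook is decidable. We identify a rulebook with the game that has these rules and in which $\top$ wins all legal runs. This game is static by Lemma \ref{static}.

\begin{lemma}\label{simple}
Suppose a strategy does not win $F^*$. Then either it fails to win $F$ under some free interpretation, or it generates a $\top$-illegal position of $F$ under some interpretation by rulebooks.
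\end{lemma}

\begin{proof}
Suppose the strategy loses a legal run of $F^*$. Replace each $P^*$ by the free game that has the same winner as $P^*$ on every run, legal or not. This game is static and extends $P^*$. By Lemma \ref{local}, the run is still lost.

Otherwise the strategy generates a $\top$-illegal position, say of size $N$. Replace each $P^*$ by the set of those of its legal positions in which each player makes at most $N$ moves, all of length at most $N$. This set inherits condition (a), because $\wp$ makes equally many moves in $\Phi$ and $\Phi'$ whenever $\Phi\leq_\wp\Phi'$. So it is a rulebook. It agrees with $P^*$ up to $N$, and Lemma \ref{local} applies again.
\end{proof}

We choose the keys by a finite injury construction. At each stage there is a finite list $k_0<\ldots<k_r$ of current keys. Every numeral carries provisional rules for each letter of $F$, and initially these allow all positions. For each current key $k_n$ two searches are run, at the rate of one step per stage. A search stops when it succeeds.

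\begin{description}
\item[Search (i):] Look for an interpretation by rulebooks, together with a position generated by ${\cal M}_{n,k_n}$ that is $\top$-illegal in $F$ under it. On success, make these rulebooks the rules carried by $k_n$, and start Search (ii) for $k_n$ anew.
\item[Search (ii):] Look for a position generated by ${\cal H}_n$ that is $\top$-illegal in $F$ when the letters have the rules obtained by merging those now carried by $k_0,\ldots,k_n$.
\end{description}

Whenever a search for $k_n$ succeeds, the keys $k_{n+1},\ldots,k_r$ are removed from the list and {\bf cancelled}. Each stage ends by appending a new key to the list and cancelling all smaller numerals that are not on the list. The new key is greater than all keys used before, and the number of its digits exceeds the size of every position found so far.

The key $k_0$ is never cancelled. Once $k_0,\ldots,k_n$ are permanent, their searches succeed only finitely many more times, after which $k_{n+1}$ is permanent too. So we obtain an infinite sequence of permanent keys, and every other numeral is eventually cancelled.

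If Search (i) succeeds for the permanent $k_n$, let $^{*_n}$ be the interpretation that it finds. If not, Lemma \ref{simple} lets us take for $^{*_n}$ a free interpretation under which ${\cal M}_{n,k_n}$ does not win $F$. In both cases the rules of $^{*_n}$ are those finally carried by $k_n$, and condition (i) of Lemma \ref{defeat} holds. The last run of Search (ii) for $k_n$ secures condition (ii). Hence $F^\dagger$ is incomputable.

Finally, a position is illegal in $P^\dagger$ iff one of the following happens: it has a move that is neither $k$ nor $k.\alpha$ for a numeral $k$; it has such a move with $k$ eventually cancelled; or one of its components violates a rulebook eventually adopted for $P$ and the corresponding key. This is an r.e.\ condition. Theorem \ref{A}(b) is proved.

\section{Over r.e.\ rules, uncountable branching recurrence separates the two validities}\label{s5}

The following lemma serves all three recurrences. A play is {\bf computable} iff its $t$th round is a computable function of $t$.

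\begin{lemma}\label{dich}
Let $A$ be a game with r.e.\ rules. There are strategies ${\cal E}_\top$ for $\cor A$ and ${\cal E}_\bot$ for $\cor\neg A$, depending only on the rules of $A$ and never making the first illegal move, such that:
\begin{description}
\item[(a)] If $\rec$ is $\st$, then one of the two strategies wins all of its plays.
\item[(b)] If $\rec$ is $\pst$ or $\bst$, then one of the two strategies wins all of its computable plays.
\end{description}
\end{lemma}

\begin{proof}
We view ${\cal E}_\wp$ as playing many copies of $A$ in the role of $\wp$, and needing to win one of them. Fix an enumeration of the legal positions of $A$. Suppose the position of a copy in round $t$ is $\Phi'$. We say that a move $\alpha$ is {\bf certified} there iff the first $t$ enumerated positions include some $\seq{\Phi,\wp\alpha}$ with $\Phi\leq_\wp\Phi'$. Within copies of $A$, our strategies only make certified moves. By Lemma \ref{static}(a), these are legal as long as the play has been legal.

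In each part we assume that both strategies lose a play of the relevant sort. These plays are legal, and all of their copies are lost. We then find a copy in the play of each ${\cal E}_\wp$, with run $\Gamma_\wp$, such that the following hold for both $\wp$:
\begin{description}
\item[(1)] The $\wp$-moves of $\Gamma_\wp$ form an initial segment of the $\wp$-moves of $\Gamma_{\neg\wp}$. Each of them is preceded by at least as many $\neg\wp$-moves in $\Gamma_\wp$ as in $\Gamma_{\neg\wp}$.
\item[(2)] Suppose $\Gamma_\wp$ has at least $n$ moves by $\wp$, and the $(n+1)$th $\wp$-move of $\Gamma_{\neg\wp}$ is $\alpha$, preceded by $m$ moves of $\neg\wp$. If $\Gamma_\wp$ has at least $m$ moves by $\neg\wp$, and $\alpha$ is certified in its copy in all sufficiently late rounds, then $\Gamma_\wp$ has an $(n+1)$th move by $\wp$.
\end{description}

This leads to a contradiction. Suppose the initial segment in (1) is proper, and let $\seq{\Phi,\wp\alpha}$ be the initial segment of $\Gamma_{\neg\wp}$ ending in the first missing move. By (1) for $\neg\wp$, all $\neg\wp$-moves of $\Phi$ are made in $\Gamma_\wp$. Together with (1) for $\wp$, this gives $\Phi\leq_\wp\Phi'$, where $\Phi'$ is the position reached in $\Gamma_\wp$ by any sufficiently late round. So $\alpha$ is certified from some round on, contrary to (2). Hence neither initial segment is proper, and $\Gamma_\top$ is a $\top$-delay of $\Gamma_\bot$. But $\Gamma_\bot$ is won by $\top$ while $\Gamma_\top$ is lost by $\top$, which is impossible in a static game.

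(a) Let $\alpha_0,\alpha_1,\ldots$ be an effective list in which every move appears infinitely often. In round $t$, ${\cal E}_\wp$ splits every leaf $u$, and makes the move $\alpha_t$ at $u1$ if it is certified there. Given the two lost plays, we select a thread in each, one bit per round. Let $\Phi_\top,\Phi_\bot$ be the positions at the two selected leaves just before round $t$. The next bit of the thread for ${\cal E}_\wp$ is $1$ iff $\Phi_{\neg\wp}$ has more $\wp$-moves than $\Phi_\wp$ and the first extra one is $\alpha_t$.

Thus every $\wp$-move of $\Gamma_\wp$ repeats a move made in an earlier round of $\Gamma_{\neg\wp}$. The $\neg\wp$-moves preceding the original repeat still earlier moves of $\Gamma_\wp$. This gives (1). Condition (2) holds because $\alpha$ appears in the list infinitely often.

(b) Now ${\cal E}_\wp$ opens copy number $i$ in round $i$. For $\pst$ this is the next disjunct, and for $\bst$ it is the leaf $1^i0$, obtained by splitting $1^i$. Let $\varphi_i$ be the $i$th partial computable function. In round $t$, in each open copy $i$ where it has made $n$ moves so far, ${\cal E}_\wp$ runs $\varphi_i(\wp,n)$ for $t$ steps. It makes the move $\alpha$ if the output is a pair $(\alpha,m)$, the adversary has made at least $m$ moves in this copy, and $\alpha$ is certified.

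Given two computable lost plays, let $\psi(i,\wp,n)=(\alpha,m)$, where $\alpha$ is the $(n+1)$th $\wp$-move in copy $i$ of the play of ${\cal E}_{\neg\wp}$, and $m$ is the number of $\neg\wp$-moves before it. The function $\psi$ is partial computable. By the recursion theorem, there is an $i$ with $\varphi_i(\wp,n)\simeq\psi(i,\wp,n)$ for all $\wp$ and $n$. The copies number $i$ of the two plays satisfy (1) and (2).
\end{proof}

By part (a), when $\rec$ is $\st$, the formula $E$ of (\ref{E}) is computable under every interpretation with r.e.\ rules. On the other hand, for any of the three recurrences:
\begin{equation}\label{Elost}
\mbox{\em every legal run of $E$ is lost by $\top$ under some free interpretation of $Q$.}
\end{equation}
Indeed, if no disjunct is chosen, the run is lost anyway. If $\cor Q$ is chosen, let $\bot$ win all runs of $Q$. If $\cor\neg Q$ is chosen, let $\top$ win them all. This proves Theorem \ref{B} for $\st$.

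\section{Over r.e.\ rules, the other two recurrences validate $E\vee G$ multiformly}\label{s6}

In this section and the next, $\rec$ is either $\pst$ or $\bst$.

A {\bf program} has finitely many states, among them an initial state $q_0$. It has counters $1,\ldots,m$ and one additional counter called the {\bf height}. Each of its finitely many {\bf instructions} leads from a state $q$ to a state $r$ and performs one of the following operations: {\em inc} $i$, {\em dec} $i$, {\em zero} $i$, {\em push}, {\em pop}, {\em read} $0$, {\em read} $1$. Here {\em inc} and {\em dec} change counter $i$ by $+1$ and $-1$, while {\em push} and {\em pop} do the same to the height. A {\bf computation} is an infinite path of instructions, starting from $q_0$ with all counters at $0$, along which no counter (the height included) becomes negative and {\em zero} $i$ occurs only when counter $i$ is $0$. It is {\bf successful} iff the height tends to infinity.

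\begin{lemma}\label{program}
There is a program with the following properties. For every infinite bit string $X$, exactly one computation reads $X$, and it can be effectively generated as the bits of $X$ arrive. There are no other computations. The computation reading $X$ is successful iff $X$ is incomputable.
\end{lemma}

\begin{proof}
Let $\ell(e,s)$ be the greatest $\ell\leq s$ such that, for all $x<\ell$, $\varphi_e(x)$ halts within $s$ steps with value $X(x)$. For $s\geq1$, let $h_s$ be the least $e<s$ with $\ell(e,s)>\ell(e,s-1)$, and let $h_s=s$ if there is no such $e$. The function $\ell(e,s)$ is nondecreasing in $s$, and it is unbounded iff $\varphi_e=X$. So $h_s$ tends to infinity iff $X$ is incomputable.

At its stage $s$, the program reads $X(s-1)$, computes $h_s$, and moves the height monotonically to $h_s$. It keeps the bits read so far and the current height in ordinary counters. Since deterministic counter machines compute all computable functions \cite{Min}, this can be done with no branching other than between {\em dec} $i$ and {\em zero} $i$, and between {\em read} $0$ and {\em read} $1$.
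\end{proof}

We fix such a program. The letters of $G$ are $S_q$ for each state $q$; $C_i,D_i,W_i,Y_i$ for $1\leq i\leq m$; and $U,V,T,Z,L_0,L_1,P$. The letter $Q$ is not among them. Let
\[J\ =\ T\wedge\bigl((L_0\sqcap L_1)\to P\bigr).\]
Each instruction from $q$ to $r$ contributes one {\bf clause}, according to its operation:
\[\begin{array}{ll}
\mbox{{\em read} $0$ or {\em read} $1$:}\quad & S_q\to S_r\\
\mbox{{\em inc} $i$:} & S_q\wedge(Y_i\vee V)\to S_r\wedge C_i\\
\mbox{{\em dec} $i$:} & S_q\wedge C_i\to S_r\wedge D_i\\
\mbox{{\em zero} $i$:} & S_q\wedge W_i\to S_r\wedge W_i\\
\mbox{{\em push}:} & S_q\to S_r\wedge(J\vee J\vee J\vee J)\\
\mbox{{\em pop}:} & S_q\wedge(Z\vee Z\vee Z\vee Z)\to S_r
\end{array}\]
There are also auxiliary clauses, for $1\leq i\leq m$ and $j\in\{0,1\}$:
\[\begin{array}{ll}
\mbox{{\em ledger} $i$:}\quad & W_i\wedge(D_i\vee U)\to W_i\wedge Y_i\\
\mbox{{\em release} $j$:} & T\to L_j\wedge Z
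\end{array}\]
With $K_1,\ldots,K_l$ listing all clauses, we define
\begin{equation}\label{G}
G\ =\ \Bigl(S_{q_0}\wedge W_1\wedge\ldots\wedge W_m\wedge(\rec U\vee\rec V)\wedge\rec K_1\wedge\ldots\wedge\rec K_l\Bigr)\ \to\ \rec\cor P .
\end{equation}

Informally, the ledger makes zero tests reliable. Unless $V$ is true, each increment must be entered in the ledger. Unless $U$ is true, each entry must be paid for by a decrement before the next zero test. The machine does not know which of $\rec U,\rec V$ is true, so it must meet both demands. The formula $J$ makes a push contribute to the consequent as long as that push is never popped.

In a legal run of $G$, the {\bf copies} of the argument of $\rec$ or $\cor$ are the conjuncts or disjuncts in the case of $\pst$, and the essentially finite (possibly finite) threads in the case of $\bst$. The copies of $\cor P$ are called {\bf rows}. The four occurrences of $J$ in a copy of a {\em push} clause are its {\bf cells}. The choice in a cell belongs to the environment.

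A {\bf board} is an occurrence of a letter in $G$, taken within particular copies of the surrounding recurrences. The $L_j$ of a cell counts as a board only if it is chosen. A board is an {\bf input} if the occurrence is positive in $G$, and an {\bf output} if it is negative. So the inputs are the boards in the premises of clauses, the $L_j$ of cells, and the $P$ of rows.

We always read the run of a negatively occurring subformula with its labels reversed. Under a given interpretation, we call a board or a copy of a subformula {\bf true} iff its run is $\top$-won. Truth then obeys the classical laws for $\wedge,\vee,\to$. The operators $\rec$ and $\cor$ mean ``all copies'' and ``some copy'', and $L_0\sqcap L_1$ is true if no choice is made in it.

\begin{lemma}\label{sound}
There is a strategy $\cal K$ for $G$ which is fed an infinite bit string $X$, at any pace, never makes the first illegal move, and wins under every interpretation whenever $X$ is incomputable.
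\end{lemma}

\begin{proof}
To {\bf link} an output with an input is to play copycat between them from then on. If the output is true, the input will be true as well. No board will be linked twice.

$\cal K$ can always take a new copy of a clause, of $U$ or of $V$. For $\bst$ these copies are the leaves $0,10,110,\ldots$, which it creates by splitting. It can also take a {\em new input in row $h$}, for any $h\geq 1$. For $\pst$ the meaning of this is clear. For $\bst$, effectively list the essentially finite infinite bit strings as $w_1,w_2,\ldots$, and let row $h$ be the thread along $w_h$. Every row has at least one such number. To take a new input in row $h$, $\cal K$ splits the rightmost leaf $1^s$ of $\cor P$ in all rows at once, by a move at the root of the outer recurrence. It reserves the leaf $1^s0$ for this input. It makes its subsequent moves there at whichever outer leaf currently lies on $w_h$. Since different inputs use different inner leaves, the links do not interfere with each other.

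$\cal K$ generates the computation reading $X$. For each step it takes a new copy of the corresponding clause, and links the state input of this copy with the state output of the previous step, or with the initial $S_{q_0}$. For each $i$ it also maintains a {\bf $W_i$-line}, which starts at the initial $W_i$. To append a copy to this line is to link its $W_i$ input with the last $W_i$ output of the line. To {\bf release} a cell with $j$ is to link its $T$ with the input of a new copy of {\em release} $j$. The remaining actions depend on the operation:

\begin{description}
\item[{\em inc} $i$:] Append a new copy of {\em ledger} $i$ to the $W_i$-line, and link its $Y_i$ with the $Y_i$ of the present step. Link the $U$ of the ledger copy and the $V$ of the step with new copies from $\rec U$ and $\rec V$.
\item[{\em dec} $i$:] If this is the $k$th {\em dec} $i$, link its $C_i$ with that of the $k$th {\em inc} $i$, and its $D_i$ with that of the $k$th copy of {\em ledger} $i$.
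\item[{\em zero} $i$:] Append the present step to the $W_i$-line.
\item[{\em push}:] If the new height is $h$, link the $P$ outputs of the four cells with four new inputs in row $h$.
\item[{\em pop}:] Take the latest push not yet popped. Release with $0$ those of its cells that have not been released yet. Link the $Z$ outputs of its four release copies with the four $Z$ inputs of the present step.
\end{description}

In addition, whenever $\cal K$ sees that the environment has chosen $L_j$ in an unreleased cell of a push already performed, it releases that cell with $j$. It then links the $L_j$ of the release copy with the $L_j$ of the cell.

Assume that $X$ is incomputable, the run is legal, and the antecedent of $G$ is true. We show by induction that the premise of every step, and hence its conclusion, is true. The state input of a step is true by the induction hypothesis, and so is the $C_i$ of a {\em dec} $i$. For a {\em pop}, some cell of the corresponding push is true. Hence so are its $T$ and the $Z$ of its release copy.

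Consider an {\em inc} $i$. If $\rec V$ is true, there is nothing more to show. Otherwise $\rec U$ is true, so each ledger copy passes truth along the $W_i$-line. The earlier zero tests have true outputs by the induction hypothesis. So the conclusion of the newest ledger copy is true, including its $Y_i$. For a {\em zero} $i$, every ledger copy taken so far has its $D_i$ linked with that of an earlier step, because counter $i$ is $0$. Again truth passes along the line, up to the present step. This completes the induction.

Now take any $h\geq 1$. The computation is successful, so some push to height $h$ is never popped. One of its cells is true. If the environment never chooses in that cell, its $L_0\sqcap L_1$ is true. If the environment chooses $L_j$, the cell is released with $j$, and $L_j$ is true because $T$ is. In either case the $P$ of the cell is true, and therefore row $h$ is true. So the consequent of $G$ is true.
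\end{proof}

Let $^*$ be an interpretation with r.e.\ rules. By Lemma \ref{dich}(b) applied to $Q^*$, there is a $\wp$ such that ${\cal E}_\wp$ wins all of its computable plays. The following strategy wins $(E\vee G)^*$. In $E$, it chooses the disjunct that ${\cal E}_\wp$ is meant for, and follows ${\cal E}_\wp$ there. It writes down self-delimiting binary codes of the successive rounds of that play, producing an infinite bit string $X$. In $G$, it follows $\cal K$ fed with $X$. If $X$ is computable, then so is the play in $E$, and $E$ is won. If $X$ is incomputable, $G$ is won.

Note that all free games have the same rules. So there are two fixed machines such that, under each free interpretation, one of them wins $E\vee G$.

\section{Neither of these two recurrences validates $E\vee G$ uniformly}\label{s7}

All interpretations in this section are free, so the legal runs of $G$ are known in advance. We define a computable {\em counterstrategy} $\cal D$ for the environment in $G$.

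A board or cell is {\bf present} in round $t$ iff the copies in which it lies have numbers at most $t$ (for $\pst$), or are current leaves (for $\bst$). A {\bf fresh} move is a numeral longer than all moves made so far. In each round, $\cal D$ does the following:

\begin{description}
\item[Step (i):] If $\rec$ is $\bst$, split every leaf of the outer recurrence of $\rec\cor P$.
\item[Step (ii):] Inspect each present cell in which no choice has been made. Suppose the machine has made, in the $T$ of this cell, a move that $\cal D$ earlier made in the $T$ of a copy of some clause {\em release} $j$. Then choose $L_{1-j}$ in the cell, letting the first such move determine $j$.
\item[Step (iii):] Make a fresh move on each present board, one board after another.
\end{description}

Each fresh move is made only once. It has a {\bf place}, consisting of an occurrence of a letter in $G$ and the numbers or nodes at which the move was made.

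Until further notice, we fix a legal play of $G$ in which the environment follows $\cal D$, and {\em assume that it is won by $\top$ under every free interpretation}. Our goal is to show that this play is incomputable.

The {\bf content} of a board is the pair formed by the set of $\top$-moves and the set of $\bot$-moves of its run. The moves of $\cal D$ are the $\bot$-moves of inputs and the $\top$-moves of outputs. By Step (iii), $\cal D$ makes different sets of moves on different boards. For $\bst$, this is because different threads eventually pass through different leaves. So distinct inputs have distinct contents, and so do distinct outputs.

We now say that an input and an output are {\bf linked} iff they have the same letter and the same content. Thus {\em every board is linked with at most one other board}. Consider any assignment of truth values to boards that gives linked boards equal values. It is realized by a free interpretation: let a run of a letter be $\top$-won iff its pair of sets of moves is the content of a true board with that letter. Such a game is obviously static. By our assumption, $G$ is true under every assignment of this kind.

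A {\bf scenario} consists of one of the letters $U,V$ and one {\bf selected} cell in each copy of each {\em push} clause. It determines an assignment, built in stages. Throughout, an input is true iff it is linked with a true output.
\begin{itemize}
\item At stage $0$, the true outputs are the initial $S_{q_0},W_1,\ldots,W_m$, and all boards of $\rec U$ or of $\rec V$, according to the letter of the scenario.
\item A copy of a clause {\bf fires} at stage $s+1$ if its premise first becomes true at stage $s$. The outputs of its conclusion then become true. The exception is {\em push}, where only the state output and the $T$ of the selected cell become true.
\item After all finite stages, in the selected cell of each fired {\em push}, $P$ is made true if $L_0\sqcap L_1$ is true. This affects no premise of a clause. All remaining outputs are false.
\end{itemize}
Under this assignment, fired copies have true conclusions and the other copies have false premises. So the antecedent of $G$ is true, and hence every row contains a true input. There are infinitely many rows; for $\bst$ this is due to Step (i). Therefore:
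\begin{equation}\label{inf}
\mbox{\em in every scenario, infinitely many $P$ outputs are true.}
\end{equation}

Let $c_1$ be the copy of a clause whose state input is linked with the initial $S_{q_0}$. Let $c_{n+1}$ be the copy whose state input is linked with the state output of $c_n$. We call this sequence, continued for as long as possible, the {\bf main chain}. It does not depend on a scenario, and it has no repetitions because links are one-to-one. The {\bf $W_i$-chain} is defined in the same way, starting from the initial $W_i$. It consists of copies of {\em ledger} $i$ and {\em zero} $i$.

\begin{lemma}\label{chain}
The main chain is infinite. In every scenario, the copies of instruction clauses that fire are exactly $c_1,c_2,\ldots$, and they fire in this order. A copy of {\em ledger} $i$ or {\em zero} $i$ can fire only if it is on the $W_i$-chain, and only after all of its predecessors there have fired.
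\end{lemma}

\begin{proof}
A copy of an instruction clause can fire only if its state input is linked with the initial $S_{q_0}$, or with the state output of a copy that fired earlier. By induction on stages, it is on the main chain and fires after all of its predecessors. The same argument applies to the $W_i$-chain. Each fired {\em push} has at most one true $P$, so by (\ref{inf}) infinitely many of them fire. Hence the main chain is infinite and all of its members fire.
\end{proof}

The instructions of the main chain form a path from $q_0$. We are going to see that this path is a successful computation.

\begin{lemma}\label{counters}
Along the main chain, counter $i$ never becomes negative, and it is $0$ at each {\em zero} $i$.
\end{lemma}

\begin{proof}
Each {\em dec} $i$ of the chain fires. So its $C_i$ is linked with that of an {\em inc} $i$ which fires earlier, and which is thus earlier in the chain. Links are one-to-one, and the first claim follows.

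Let $c_n$ be a {\em zero} $i$. Let $a$ and $b$ be the numbers of copies of {\em inc} $i$ and {\em dec} $i$ among $c_1,\ldots,c_{n-1}$. By Lemma \ref{chain}, $c_n$ is on the $W_i$-chain. Let $d$ be the number of ledger copies preceding it there. In every scenario, these are exactly the copies of {\em ledger} $i$ that fire before $c_n$.

Take a scenario with the letter $U$, so that all $V$ boards are false. Each of the $a$ increments has its $Y_i$ linked with that of a ledger copy firing before it. So $a\leq d$. Now take a scenario with the letter $V$, so that all $U$ boards are false. Each of the $d$ ledger copies has its $D_i$ linked with that of a decrement firing before it, and hence before $c_n$. So $d\leq b$. Since also $b\leq a$, we get $a=b$.
\end{proof}

From now on, ``push'' and ``pop'' refer to members of the main chain. A pop {\bf uses} a cell of an earlier push iff there is a release copy whose $T$ is linked with the $T$ of the cell and whose $Z$ is linked with an input of the pop. A pop uses at most four cells, and no cell is used by two pops.

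\begin{lemma}\label{pops}
Every pop uses all four cells of a single earlier push.
\end{lemma}

\begin{proof}
In every scenario the pop fires, so one of its $Z$ inputs becomes true beforehand. Following the links back through a release copy, we reach the selected cell of a push that fired earlier. Thus, in every scenario, the pop uses a selected cell. If every earlier push had a cell not used by the pop, we could select those cells and get a contradiction.
\end{proof}

Call a push {\bf spent} iff its cells are used by some pop. Different pops spend different pushes. So the height after $c_n$ is at least the number of pushes among $c_1,\ldots,c_n$ that are never spent. In particular, it is never negative.

\begin{lemma}\label{unspent}
Infinitely many pushes are not spent.
\end{lemma}

\begin{proof}
Let $x$ be a cell of a spent push. Its $T$ is linked with the input of a copy of {\em release} $j$, for some $j$. We call this copy the release of $x$, and call $j$ the {\bf type} of $x$. The machine's moves in the $T$ of $x$ are exactly the moves of $\cal D$ in that input. By Step (ii), $\cal D$ therefore chooses $L_{1-j}$ in $x$.

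We define a graph on the cells of spent pushes. Join $x$ and $y$ by a {\bf $j$-edge} if the $L_j$ output of the release of $x$ is linked with the $L_j$ input of $y$. Then $x$ has type $j$ and $y$ has type $1-j$. So there are no loops and, for each $j$, the $j$-edges form a matching.

We claim that one cell can be selected from each spent push so that no two selected cells are adjacent. (This is an easy case of the theorem on independent transversals \cite{Hax}.) Divide the four cells of each spent push into two pairs. These pairs form a matching, and the union of two matchings is bipartite. Two-color the union of this matching with the $0$-edges, and keep one color class. This leaves two cells of each spent push, with no $0$-edges among the cells kept. Now pair the two remaining cells of each push, and repeat the argument with the $1$-edges. This proves the claim.

Extend this selection to a scenario. Suppose the $P$ of the selected cell $y$ of a spent push is true. A choice has been made in $y$, so the chosen input is true. It is therefore linked with an output of a fired release copy. The $T$ of that copy is linked with the $T$ of the selected cell $x$ of some push. That push is not spent, for otherwise $x$ and $y$ would be adjacent. The map $y\mapsto x$ is one-to-one, because links are. Hence the number of true $P$ outputs is at most twice the number of unspent pushes. Now apply (\ref{inf}).
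\end{proof}

By Lemmas \ref{counters}--\ref{unspent}, the instructions of the main chain form a successful computation. By Lemma \ref{program}, the bit string that it reads is incomputable.

\begin{lemma}\label{trace}
The sequence of instructions of the main chain is computable from the play.
\end{lemma}

\begin{proof}
The machine's moves in the state output of $c_n$ are exactly the moves of $\cal D$ in the state input of $c_{n+1}$. The same holds for the initial $S_{q_0}$ and $c_1$. For $\pst$, given $c_n$, we wait for one such move and look up its place in the play. This tells us the clause and the number of $c_{n+1}$.

For $\bst$, a thread may be infinite, so we represent $c_n$ by its clause and a procedure enumerating the nodes of its thread. From these we can enumerate the machine's moves in the state output of $c_n$, and look up their places. Any one of the places gives the clause of $c_{n+1}$. In every round, $\cal D$ moves at the leaf currently lying on the thread of $c_{n+1}$. So the nodes of that thread are exactly the initial segments of the nodes occurring in these places. We thus obtain a representation of $c_{n+1}$ effectively from one of $c_n$.
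\end{proof}

So the play that we fixed is incomputable. In other words, every computable legal play of $G$ against $\cal D$ is lost by $\top$ under some free interpretation.

Now let $\cal H$ be any strategy for $E\vee G$. Let the environment stay idle in $E$ and follow $\cal D$ in $G$. If $\cal H$ makes an illegal move, it loses under every free interpretation. Otherwise the play is legal and computable, so $G$ is lost under some free interpretation of its letters. By (\ref{Elost}), $E$ is lost under some free interpretation of $Q$. As $Q$ does not occur in $G$, the two interpretations combine into one under which $\cal H$ loses $E\vee G$. Together with Sections \ref{s5} and \ref{s6}, this proves Theorem \ref{B}.

The same argument, combined with Lemma \ref{sound}, shows that $G$ has an $X$-computable uniform solution if and only if $X$ is incomputable.

\section{Without uncountable branching, almost every oracle restores uniformity}\label{s8}

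It remains to prove Theorem \ref{C}. We repeat the construction of Section \ref{s3} with infinite keys, which do not need the protection of undecidable rules. Let $F$ be a propositional formula without $\st$ or its dual. Call an infinite bit string $X$ {\bf weak} iff no $X$-computable strategy wins $F$ under all free interpretations. Assuming that uncountably many strings are weak, we find a free interpretation under which $F$ is incomputable.

Let $X_0,X_1,\ldots$ be a finite or infinite sequence of distinct infinite bit strings, and let $A_0,A_1,\ldots$ be as many free games. Their merger is now the following free game. Each player {\bf spells} a finite or infinite bit string through its moves $0.0$ and $0.1$. The moves of the form $1.\alpha$, with the prefix deleted, form the {\bf inner run}. Other moves are ignored. If some $X_i$ is spelled by one of the players, take the greatest such $i$; the winner is then the winner of the inner run in $A_i$. Otherwise the winner is $\top$. Delays do not change the spelled strings, so this game is static.

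Suppose $B$ is a finite merger whose last key is $X$ and whose last game is $A$. Then $B\to A$ and $A\to B$ are won by spelling $X$ and playing copycat between the inner run and $A$. Lemma \ref{replace}, relativized to $X$, turns these two strategies into an $X$-computable strategy ${\cal R}_X$.

At stage $n$, choose a weak string $X_n$ that differs from the earlier keys and has not been forbidden. Choose a free interpretation $^{*_n}$ under which ${\cal R}_{X_n}\circ{\cal H}_n$ does not win $F$. Let $^{\dagger_n}$ be the merger of $^{*_0},\ldots,{}^{*_n}$. As before, ${\cal H}_n$ generates a run $\Gamma_n$ that it loses in $F^{\dagger_n}$. If $\Gamma_n$ is legal, its winner is determined by the winners of countably many runs of atomic games. This is where the absence of uncountable branching is used. Forbid all strings spelled in those runs. Only countably many strings are forbidden at any stage, so the construction can always continue.

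Let $^\dagger$ be the merger of all $^{*_n}$. The rules of $F$ are the same under all free interpretations, so an illegal $\Gamma_n$ is still lost under $^\dagger$. If $\Gamma_n$ is legal, no key beyond $X_n$ is spelled in the atomic runs that determine its winner. So it, too, is still lost. Hence no ${\cal H}_n$ wins $F^\dagger$, and Theorem \ref{C} follows.

By (\ref{Elost}) and Lemma \ref{dich}(a), the theorem fails when $\st$ is allowed. The formula $E\vee G$ shows that its countable set of exceptions cannot be dispensed with.

\end{document}
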